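\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thmmain}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{rmk}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\epsilon}

\title{The Critical Strength in the Containment Game:\\ from the Angel to the Fire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Containment Game of Feldheim and Israeli, Spreader replaces the occupied set on turn $t$ by $g(t)$ vertices adjacent to it, while Container deletes $q$ vertices per turn in order to confine it. On $\Z\boxtimes\Z$ the critical value of $q$ is $1/2$ for $g\equiv1$, a form of Conway's angel problem, and $3$ for $g=\infty$, the Firefighter Problem.

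We determine the critical strength for all sub-logarithmic and all polynomial spreading functions. If $g=o(\log t)$, then Container wins exactly when $q>1/2$. In particular, any bounded number of occupied vertices is worth no more than one. On the other hand, for every $\alpha>0$, Spreader defeats every $q<3$ with $t^\alpha+O(1)$ occupied vertices. This answers two questions of Feldheim and Israeli in the plane.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Conway's angel problem, Firefighter problem, Containment game, pursuit-evasion games}

\section{Introduction}

The \emph{Containment Game} $(G,q,g)$ of Feldheim and Israeli~\cite{FI} is played on an infinite graph $G$, starting from a finite set $B_0$ of \emph{occupied} vertices. On turn $t\ge1$, \emph{Container} deletes at most $\lfloor qt\rfloor-\lfloor q(t-1)\rfloor$ unoccupied vertices. \emph{Spreader} then chooses a set $B_t$ of at most $g(t)$ undeleted vertices, each within distance one of $B_{t-1}$, which becomes the occupied set in place of $B_{t-1}$. Container wins if $\bigcup_tB_t$ is finite. We write $q(G,g)$ for the set of \emph{strengths} $q$ with which Container wins from every finite $B_0$. Throughout, $G=\Z\boxtimes\Z$ is the graph of king's moves.

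The two extremes of the game are classical. For $g\equiv1$ it is the version of \emph{Conway's Angel Problem} in which the angel cannot jump. A king who makes two moves per deletion escapes (Kloster~\cite{Kl}; see also \cite[Section~1]{FI}), and any slower king is caught (Kutz and P\'or~\cite{KP}). Thus $q(G,1)=(1/2,\infty)$. For $g=\infty$ the game is Hartnell's \emph{Firefighter Problem}~\cite{Ha}, and $q(G,\infty)=(3,\infty)$, following Fogarty~\cite{Fo} and Feldheim and Hod~\cite{FH}. The game was introduced to locate the passage from the one to the other:
\begin{quote}
How many occupied vertices are needed to raise the critical strength from $1/2$ to $3$?
\end{quote}

The results of~\cite{FI} concern the single value $q=3$, at which Spreader wins with $Ct^{6/7}$ vertices and loses with $c\sqrt t$. They leave the critical strength undetermined for all $g$ between $2$ and $t^{6/7}$. For constant $g\equiv k$, an upper bound of $3-c/k$ is stated there. Problem~3 of~\cite{FI} asks for the limit as $k\to\infty$, and whether it is less than $3$. Problem~2 asks whether the critical strength drops below $3$ for $g=t^{1/2-\eps}$.

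Our first result is that the critical strength does not depend on $k$ at all.

\begin{thmmain}\label{thm:container}
For every $q>1/2$ there is $c>0$ such that Container wins $(G,q,g)$ whenever $g(t)\le c\log t$ for all large $t$. Consequently, $q(G,g)=(1/2,\infty)$ for every $g\ge1$ with $g=o(\log t)$, and in particular for every constant $g\equiv k$.
\end{thmmain}

Our second result is that any power of $t$ gives Spreader the critical strength of the fire.

\begin{thmmain}\label{thm:spreader}
For every $q<3$ and $\alpha>0$ there is $C$ such that Spreader wins $(G,q,t^\alpha+C)$ from a suitable finite initial set.
\end{thmmain}

Writing $q_c(g):=\lim_{C\to\infty}\inf q(G,g+C)$, we therefore have
\[
q_c(g)=\tfrac12\quad\text{for } g=o(\log t),\qquad\qquad q_c(t^\alpha)=3\quad\text{for every }\alpha>0 .
\]

\begin{rmk}
The constant $C$ discounts the opening of the game, and cannot be omitted. For small $\alpha$, the function $t^\alpha$ allows only one vertex for so long that Container wins before its growth matters. It is in this asymptotic sense that Theorem~\ref{thm:spreader} gives a negative answer to Problem~2 of~\cite{FI} on $\Z\boxtimes\Z$. We do not treat the eighth plane, about which that problem also asks.
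\end{rmk}

\begin{rmk}
Theorem~\ref{thm:container} uses the fact that $B_t$ replaces $B_{t-1}$. Theorem~\ref{thm:spreader} also holds in the variant where Spreader retains previously occupied vertices, since this only helps him.
\end{rmk}

\subsection{Related work}

\textbf{The angel problem.} Conway's problem~\cite{Co} was solved independently by Bowditch~\cite{Bo}, G\'acs~\cite{Ga}, Kloster~\cite{Kl} and M\'ath\'e~\cite{Ma}. The idea of enclosing a king by four fences whose density has been lowered recursively is due to Kutz and P\'or~\cite{KP}. We need a version which tolerates errors in the king's position, and prove one using a different recursion. A king observed with delay was studied in~\cite{BCKL}. The hierarchy of scales in our Spreader strategy is in the spirit of~\cite{Ga}.

\textbf{Restricted fires.} Fires of bounded spread which keep their burnt vertices appear in~\cite{BMP,MY}. We take from~\cite{FI} the idea that a sparse Spreader should spread densely only in response to nearby deletions. Lemma~\ref{lem:fire} is the four-front argument of~\cite{FH}, with an added observation on the turns of a surviving path. Lemma~\ref{lem:detour} is a variant of Cartan's covering lemma.

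\subsection{Open problems}

\begin{problem}
Our theorems leave a window between $\log t$ and $t^{o(1)}$. Can Spreader defeat every $q<3$ with polylogarithmically many vertices? Does $q_c$ take any value strictly between $1/2$ and $3$?
\end{problem}

\begin{problem}
What is the critical strength for $g\equiv k$ when occupied vertices are retained?
\end{problem}

\subsection{Overview of the proofs}

If Spreader splits $k$ vertices into distant groups, then each group has fewer than $k$ of them. By induction on $k$, Container can quickly eliminate one group. Repeating this, he keeps all occupied vertices close together while using an arbitrarily small fraction of his time. On a larger scale they then look like one king whose position is blurred, and such a king can be caught with any $q>1/2$.

For Theorem~\ref{thm:spreader} we lower the exponent step by step, starting from the fire. Given a strategy of size $t^\alpha$, we build a better one by placing \emph{tokens} on a coarse grid. A token normally consists of boundedly many vertices. It calls the old strategy when it is attacked, and Container can attack only a few tokens at once. The old strategy is also used, in a few places at a time, to cross regions with many deleted vertices. Menger's theorem shows that the passages which the tokens miss could all be closed with few additional deletions. The fire survives those deletions too, and the tokens keep up with it.

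\subsection{Notations}
Distances $|\cdot|$ are in $\ell^\infty$, and $\BB(z,r)$ is the ball of radius $r$ about $z$. We write $N(z,r)$ for the number of deleted vertices in $\BB(z,r)$ at the time under discussion. For a cardinal direction $\theta$, a \emph{$\theta$-step} is a step which advances the coordinate in direction $\theta$ by one. We omit the rounding of large quantities where it is immaterial.

\subsection{Outline of the paper}
Sections~\ref{sec:blur} and~\ref{sec:few} prove Theorem~\ref{thm:container}. The rest of the paper is independent of them. Section~\ref{sec:engines} reduces Theorem~\ref{thm:spreader} to two propositions, which are proved in Sections~\ref{sec:moves}--\ref{sec:verify}. A table of notations for that proof appears at the end.

\section{The Blurred King}\label{sec:blur}

A \emph{brick} is a closed unit segment between two points of $\Z^2$. Fix integers $D\ge2$ and $Q>D/2$. In the \emph{brick game} a king moves continuously in $\R^2$ at speed at most $D$. At each integer time $n$, which starts \emph{round} $n$, Container is told a point $p_n=(x_n,y_n)$ within distance $1$ of the king. He then lays at most $Q$ bricks, each at distance more than $2D$ from $p_n$. The king may never touch a laid brick.

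\begin{prop}\label{prop:blur}
There is $N_0=N_0(D,Q)$ such that Container can surround the king by a square of bricks within $N_0$ rounds, using only bricks within distance $N_0$ of $p_0$.
\end{prop}

\subsection{Sweeps}
Let $P$ be a horizontally periodic set of bricks in a horizontal strip, with \emph{density} $\sigma>0$ bricks per unit length. Index them from left to right, so that brick $j$ has abscissa $j/\sigma+O(1)$.

A \emph{sweep} of $P$ started in round $0$ maintains an interval $(A,B]$ of indices of laid bricks, initially with $A=B=\lfloor\sigma x_0\rfloor$. Some rounds are designated as \emph{working}. In a working round $n$, Container increases $B$ by $Q$ if $\sigma x_n\ge(A+B)/2$, and decreases $A$ by $Q$ otherwise. He lays those bricks of the interval which are missing. Let $\nu(n',n)$ be the number of working rounds in $[n',n)$.

\begin{lem}\label{lem:sweep}
Given $P$, $D'<Q/\sigma$ and $C$, there is $n_0$ with the following property. Suppose that $\nu(0,n)\ge n_0$ and
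\begin{equation}\label{eq:sweep}
|x_n-x_{n'}|\le D'\nu(n',n)+C\qquad\text{for all }0\le n'\le n .
\end{equation}
Then every brick of $P$ within distance $2D$ of $p_n$ has been laid before round $n$.
\end{lem}
\begin{proof}
Let $n'<n$ be the last round in which $A$ was decreased, or $n'=0$ if there is none. At the start of that round, $B-\sigma x_{n'}\ge Q\nu(0,n')/2-1$. Hence, at the start of round $n$,
\[
B-\sigma x_n\ge Q\nu(0,n')/2+(Q-\sigma D')\nu(n',n)-O(1).
\]
The right-hand side grows linearly with $\nu(0,n)$. The same argument applies to $\sigma x_n-A$.
\end{proof}

\subsection{Fences}
A \emph{fence} of height $h$ and density $\sigma$ consists of a periodic set of bricks $P\subset\R\times[0,h-2D]$ of density $\sigma$, together with a strategy. The strategy is started in a round with $y_n>h$, and lays bricks only in rounds with $y_n\le h$. We require that, as long as the king has not touched $P$, its moves are legal and the king does not meet the line $y=0$.

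\begin{lem}\label{lem:fence}
There are fences of arbitrarily small density.
\end{lem}
\begin{proof}
\textbf{Density $1/2$.} Let $P$ consist of every second brick of the line $y=0$, and let $P'$ consist of the others. During each maximal run of rounds with $y_n\le h$, Container performs a new sweep of $P'$ in which all rounds are working. Then \eqref{eq:sweep} holds with $D'=D<2Q$ and $C=2$. Choose $h$ so large that $y_n>2D$ in the first $n_0$ rounds of every sweep. In every round the missing bricks of $P'$ are now at distance more than $2D$ from $p_n$. So the moves are legal and the king never touches $P'$.

\textbf{Lowering the density.} Fix a rational $\lambda$ with $D/(2Q)<\lambda<1$. From a fence $(P,h)$ of density $\sigma\le1/2$ we construct one of density $\lambda\sigma$. Let $L$ be a large integer for which $M:=L/(\lambda\sigma)\ge2L$ is an integer. The new set of bricks consists of the \emph{teeth} $\{jM\}\times[0,L]$, $j\in\Z$. Its height $h^+\ge L+2D$ is chosen below.

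Container follows the old strategy throughout. In addition, during each maximal run of rounds with $y_n\le h^+$ he performs a new sweep of $P$, whose working rounds are those with $y_n>h$. The two strategies use different rounds. The moves of the sweep are legal because $P\subset\R\times[0,h-2D]$.

Suppose that up to time $n$ the king has touched neither the teeth nor $P$, so that he has stayed above the line. Consider a time interval, within the current sweep, in which he crosses the strip between two consecutive teeth. He enters and leaves it above height $L$. Either he stays above height $h+1$ for a time of at least $M/D\ge 2L/D$, or he descends to height $h+1$ and climbs back. In both cases the interval contains at least $\nu_0:=2(L-h-1)/D-2$ working rounds. Thus \eqref{eq:sweep} holds with $D'=M/\nu_0$ and $C=2M+2$. As $L\to\infty$ we have $D'\to D/(2\lambda\sigma)<Q/\sigma$, so we may fix $L$ for which Lemma~\ref{lem:sweep} applies.

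Choose $h^+$ so large that the first $n_0$ rounds of every sweep are working. The king cannot touch $P$ in round $n$: if $y_n>h$ then $P$ is out of reach, and otherwise all of its bricks within reach have been laid. So he cannot touch $P$ before touching a tooth, and the guarantee of the old fence applies.
\end{proof}

\subsection{Closing the square -- proof of Proposition~\ref{prop:blur}}
Take a fence of density $\sigma\le1/40$ and height $h$. Take a lattice square of large radius $R$ centred within distance $1$ of $p_0$, and place an inward-facing copy of the fence along each side.

Container first lays the bricks of these four copies which meet the square, and the boundaries of the four corner squares of side $h+2$. These are $8\sigma R+O(1)$ bricks. Meanwhile the king moves at most $16\sigma R+O(1)\le R/2$, so the moves are legal.

Next Container follows the four fence strategies, skipping bricks which do not meet the square. The king cannot enter a corner square, so $p_n$ is within distance $h$ of at most one side, and the strategies never compete for a round. By their guarantees the king never reaches the boundary of the square.

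Whenever they call for no new brick, Container lays a missing brick of the boundary of the concentric square of radius $R+3D$. Every round thus adds a new brick from a fixed finite set, so the larger square is completed after boundedly many rounds.\qed

\section{Catching Few Kings}\label{sec:few}

Call the occupied vertices \emph{kings}, and assign to each king of $B_t$ a parent in $B_{t-1}$ within distance one. A vertex is \emph{live} if it lies in an infinite component of the remaining graph. The parent of a live king is live, and Container has won once no live king is left. We treat all vertices which are not live as deleted, and ignore the kings on them. An instruction to delete a deleted vertex is skipped.

\begin{prop}\label{prop:few}
For every $q>1/2$ there is $\Lambda\ge4$ such that the following holds for every $k\ge1$. From any position and any turn, Container can leave no live king within $\Lambda^k$ turns, provided that there are never more than $k$ live kings in this period. He deletes only vertices within distance $\Lambda^k$ of the initial live kings.
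\end{prop}

Note that the time bound does not depend on how far apart the kings are.

\begin{proof}[Proof of Theorem~\ref{thm:container}]
Let $c<1/\log\Lambda$. For large $k$ we have $|B_0|\le k$ and $g(t)\le k$ for all $t\le\Lambda^k$, so Proposition~\ref{prop:few} applies. For $q\le1/2$ Spreader wins with a single king, by~\cite{Kl}.
\end{proof}

\subsection{Gathering the kings}

\begin{lem}\label{lem:gather}
Suppose that the conclusion of Proposition~\ref{prop:few} holds for $1,\dots,k-1$ with some $\Lambda\ge4$. Against at most $k$ live kings, Container can reach within $2\Lambda^{k-1}$ turns a position in which the live kings have diameter at most $4\Lambda^{k-1}$. He deletes only vertices within distance $2\Lambda^{k-1}$ of the initial live kings.
\end{lem}
\begin{proof}
We partition the live kings into groups, with each king inheriting the group of its parent. Initially the groups are singletons. For $j=1,\dots,k-1$, stage $j$ starts with at most $n=k-j+1$ groups, each of diameter at most $4\Lambda^{j-1}$. It ends with at most $n-1$ groups, each of diameter at most $4\Lambda^j$.

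If there are fewer than $n$ groups, there is nothing to do. If two groups are within distance $2\Lambda^j$, merge them. The new diameter is at most $8\Lambda^{j-1}+2\Lambda^j\le4\Lambda^j$.

Otherwise Container plays the strategy for $j$ kings against the first group, and stops as soon as any group becomes empty. For $\Lambda^j$ turns the other groups are too far away to occupy a vertex which he wishes to delete. As long as they are all non-empty, the first group has at most $k-(n-1)=j$ kings. Hence some group becomes empty within $\Lambda^j$ turns, during which the diameters grow by at most $2\Lambda^j$.

The bounds on time and distance follow from $\sum_{j<k}\Lambda^j\le2\Lambda^{k-1}$.
\end{proof}

\subsection{The induction -- proof of Proposition~\ref{prop:few}}
Choose $D\ge4$ with $D/2+2\le q(D-1)$. Put $Q=\lfloor D/2\rfloor+1$, $N_0=N_0(D,Q)$ and $\Lambda=(N_0D+2)D$. We use induction on $k$, noting that Lemma~\ref{lem:gather} is trivial for $k=1$.

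Let $\mu=D\Lambda^{k-1}$. Container plays the brick game magnified by a factor of $\mu$. Laying a brick means deleting the $\mu+1$ vertices on it. After that, the linearly interpolated path of a king cannot touch the brick.

He first gathers the kings. Each round then starts with the live kings having diameter at most $\mu$, and he takes the position of one of them as $\mu p_n$. In the next $(D-1)\mu$ turns he lays the bricks prescribed by Proposition~\ref{prop:blur}. He has enough deletions, since
\[
Q(\mu+1)+1\le(D/2+2)\mu\le q(D-1)\mu .
\]
He ends the round by gathering the kings again, which takes at most $\mu$ turns. During the round all live kings stay within $(D+1)\mu$ of $\mu p_n$. So they neither obstruct nor touch the bricks which are being laid.

The ancestral path of any live king, rescaled so that each round takes unit time, is a legal trajectory in the brick game with observations $p_n$. After $N_0$ rounds every such path is surrounded, so no live king is left. This takes at most $(N_0D+1)\mu\le\Lambda^k$ turns. All deletions are within $(N_0D+2)\mu=\Lambda^k$ of the initial live kings.\qed

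\section{Engines}\label{sec:engines}

We turn to Theorem~\ref{thm:spreader}. The only fact used about Container is that he deletes at most $qs+1$ vertices in any $s$ consecutive turns. We may therefore assume $2\le q<3$. Put $\eps=(3-q)/30$ and $b=\lceil1/\eps\rceil$.

\subsection{Scales, seeds and procedures}

\textbf{Scales.} Fix an integer $m$, sufficiently large in terms of $\eps$. Define
\[
W_i=2^{i^2},\qquad \delta_m=1/W_m,\qquad \delta_i=\delta_{i-1}/i^4,\qquad \kappa_i=i^{-3}\delta_iW_i,\qquad a_i=\tfrac12\delta_iW_{i-1}.
\]
Here $\kappa_i$ is defined for $i\ge m$ and $a_i$ for $i>m$. Note that $\kappa_m<1$ and $a_i\le\kappa_i$. As $i\to\infty$, we have $W_{i+2}=W_i^{1+o(1)}$ and $a_i=W_i^{1-o(1)}$.

A vertex $z$ is \emph{healthy up to $R$} if $N(z,r)\le\eps r$ for all $r\le R$. It is \emph{$i$-sound} if
\[
N(z,r)\le\delta_jr\qquad\text{whenever } m<j\le i\text{ and } W_{j-1}\le r\le W_j .
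\]
For $i>m$, an $i$-sound vertex has no deleted vertex within distance $W_m$, and is healthy up to $W_i$.

\textbf{Procedures.} A \emph{seed at $z$} is a fully occupied ball $\BB(z,b)$. We identify a seed with its centre. A \emph{procedure} is a Spreader strategy which may be started at any time from a seed, its \emph{origin}. We say that it \emph{holds} the vertices it selects. Its \emph{age} is the number of turns since it was started. Spreader can run several procedures together by occupying the union of the sets they hold. The \emph{fire} is the procedure which always holds every available vertex.

A \emph{bundle} is a family of walks which together visit each vertex at most twice.

\subsection{Engines and proof of Theorem~\ref{thm:spreader}}

An \emph{$(\alpha,\gamma)$-engine} is a procedure with the following four properties, for every origin $x$ and every play of Container. In (E3) and (E4) we write $W=W_I$, and assume that $x$ is healthy up to $500W$ at age $0$.

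\begin{enumerate}[label=(E\arabic*)]
\item \textbf{Size.} At age $s$ it holds $O((s+1)^\alpha)$ vertices.
\item \textbf{Survival.} If $x$ is healthy at all scales at age $0$, then it holds vertices arbitrarily far from $x$ in the course of the game.
\item \textbf{Recovery.} Let $I>m$, and suppose that $N(x,500W)\le\kappa_I$ at age $100W$. Then for every $y\in\BB(x,5W)$, at some age in $[50W,100W]$ it holds an $I$-sound seed within $I^{-2}W$ of $y$.
\item \textbf{Crossing.} Let $I$ be sufficiently large, and let $y$ be a vertex. Suppose that at age $4W^{1+\gamma}$,
\[
N(x,500W)\le\kappa_I,\qquad N(y,500W)\le\kappa_I,\qquad N(x,8W^{1+\gamma})\le W^{1+3\gamma}.
\]
Suppose also that at this age there is a bundle of at least $W^{1-\gamma}$ walks from $\BB(x,2W)$ to $\BB(y,W)$, each of length at most $W^{1+\gamma}$ and free of deleted vertices. Then by this age it has held an $I$-sound seed within $W$ of $y$.
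\end{enumerate}

\begin{prop}\label{prop:base}
The fire is a $(2,1/100)$-engine.
\end{prop}

\begin{prop}\label{prop:step}
If there is an $(\alpha,\gamma)$-engine with $0<\alpha\le2$ and $0<\gamma\le\alpha^2/100$, then there is an $(\alpha',\gamma/1000)$-engine, where $1/\alpha'=1/\alpha+1/3$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:spreader}]
Since $\alpha'\ge0.6\alpha$, the hypothesis of Proposition~\ref{prop:step} is preserved. Iterating it gives engines of arbitrarily small exponent. Spreader runs one whose exponent is less than the given $\alpha$ from $B_0=\BB(0,b)$. By (E1) this is legal for large $C$, and by (E2) it wins.
\end{proof}

\subsection{Two geometric lemmas}

\begin{lem}\label{lem:fire}
Let $x$ be a vertex, let $U>b$, and let $E_{b+1}\subseteq\dots\subseteq E_U$ be sets with $|E_u|\le(3-8\eps)u$. There is a walk $\pi(b),\dots,\pi(U)$ with $|\pi(u)-x|\le u$, with $\pi(u)\notin E_u$ for $u>b$, and with $|\pi(U)-x|\ge2U/3$. Each step can be labelled by a direction $\theta$ for which it is a $\theta$-step, so that consecutive times $s<s'$ at which the label changes satisfy $s'\ge(1+\eps)s$.
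\end{lem}
\begin{proof}
Let $R_b=\BB(x,b)$, let $Y_b$ be its boundary, and let $E_b=\emptyset$. Given $R_u$ and $Y_u$, let $Y_{u+1}^+$ be the set of neighbours of $Y_u$ outside $R_u$. Let $R_{u+1}$ be the bounding rectangle of $R_u\cup Y^+_{u+1}$, and let $Y_{u+1}=Y^+_{u+1}\setminus E_{u+1}$.

The \emph{front} $X_u^\theta$ is the part of $Y_u$ on the closed side of $R_u$ facing $\theta$. Let $\rho^\theta_u$ be the distance of this side from $x$, and let $\rho_u=\sum_\theta\rho_u^\theta$. A side advances exactly when its front is non-empty. In that case $Y^+_{u+1}$ has at least $|X^\theta_u|+2$ vertices on the new side. A vertex of $Y_{u+1}^+$ lies on two advancing sides only if the corresponding corner of $R_u$ lies in two fronts. Since the sets $Y_u^+$ are disjoint, summation gives
\[
|Y_u|\ge2\rho_u-|E_u|,\qquad |X^\theta_u|+|X_u^{-\theta}|\ge2h-|E_u|,\qquad\text{where } h=\rho^\theta_u+\rho^{-\theta}_u .
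\]

It follows that any two fronts have total size at least $\rho_u-|E_u|$. For adjacent fronts, use the first inequality and the fact that the rest of the boundary has $\rho_u-1$ vertices. For opposite fronts, the first inequality gives the lower bound $2(\rho_u-h)-|E_u|$, which we average with the second.

By induction, $\rho_u\ge3u$ and at most one front is empty. So any two fronts have total size at least $8\eps u$. As each $\rho_U^\theta\le U$, some non-empty front has $\rho_U^\theta\ge2U/3$.

Trace a vertex of this front backwards. If a vertex lies in $X^\theta_{u+1}$ and $X^\theta_u\neq\emptyset$, it is reached by a $\theta$-step from $X^\theta_u$, and we keep the label $\theta$. Otherwise it is a corner lying on an adjacent side which did advance, and we switch to the label of that side.

Thus, if the label changes to $\theta$ at time $s$, then $X^\theta_{s-1}=\emptyset$ and $|X_s^\theta|\le2$. If the next change is at time $s'$, then another front is empty at time $s'-1$. Hence $8\eps(s'-1)\le|X^\theta_{s'-1}|\le4(s'-s)$, as required.
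\end{proof}

The \emph{size} of a rectangle is the number of vertices on its longer side. Its \emph{ring} is the set of vertices at distance exactly one from it.

\begin{lem}\label{lem:detour}
Let $F\subset\Z^2$ be finite, let $\delta>0$, let $r_0\ge1$ be an integer, and put $S=5|F|/\delta$. There is a set $O=O(F,\delta,r_0)$, whose complement is a union of rectangles at mutual distance at least $2$ and of total size at most $S$, such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item if $z\in O$, then $|F\cap\BB(z,r)|\le\delta r$ for all $r\ge r_0$;
\item if $|F\cap\BB(z,r)|\le\delta r/8$ for all $r\ge r_0$, then $z\in O$;
\item every vertex is within distance $S$ of $O$, every walk of diameter at least $S$ meets $O$, and any $z,z'\in O$ are joined in $O$ by a walk of length at most $|z-z'|+4S$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $\BB(z,r)$ \emph{dense} if $r\ge r_0$ is an integer and the ball contains more than $\delta r$ points of $F$. Choose a maximal disjoint family of dense balls greedily, from the largest down, and double their radii. The doubled balls cover the centres of all dense balls, which gives (a).

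As long as two of the resulting rectangles are within distance one, replace them by their bounding rectangle. Size is subadditive under this operation. So each final rectangle $R$ has size between $r_0$ and $5|F\cap R|/\delta$. This gives (b) and the bound on the total size.

The rings lie in $O$. Going around a rectangle of size $s$ along its ring takes at most $4s$ steps, and (c) follows.
\end{proof}

\section{Moving a Seed}\label{sec:moves}

In this section and the next, $\EE$ is an $(\alpha,\gamma)$-engine as in Proposition~\ref{prop:step}. We use it to move a seed at nearly full speed, while holding few vertices except under attack.

A \emph{move of level $i\ge m$} starts from an $i$-sound seed $x$, and has a \emph{target} $y$ with $|x-y|\le2W_i$. It is \emph{safe} as long as $N(x,1000W_i)\le\kappa_i$.

A move of level $m$ slides the seed along a geodesic to $y$, or waits one turn if $x=y$. A move of level $i>m$ is defined as follows.

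\textbf{Route.} Let $F$ be the set of deleted vertices in $\BB(x,1000W_i)$ at the start. Choose $y'\in O(F,\delta_i/4,W_{i-1})$ within $20i^{-3}W_i$ of $y$. By Lemma~\ref{lem:detour}(b), both $x$ and $y'$ lie in $O(F,8\delta_i,W_{i-1})$. Join them in this set by a \emph{route} of length at most $|x-y|+23i^{-3}W_i$. Mark every $W_{i-1}$-th vertex of the route, as well as $y'$. Perform moves of level $i-1$ to the marked vertices in order.

\textbf{Alarm.} The move raises its \emph{alarm} on the first turn by which more than $a_i$ new vertices have been deleted in $\BB(x,1000W_i)$ since its start. It then abandons the route, and takes precedence over all lower levels. If a copy of $\EE$ is running because of a lower-level alarm, the move keeps that copy running. Otherwise it starts a copy from the seed held at the end of the previous turn. As soon as this copy holds an $i$-sound seed within $i^{-2}W_i$ of $y$, the move keeps only that seed and ends.

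Put $e_i=3\sum_{m\le j<i}j^{-2}\le\eps$.

\begin{lem}\label{lem:move}
As long as a move of level $i$ is safe, it is well defined and satisfies the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If it has not raised its own alarm, it has lasted at most $(1+e_i)|x-y|+i^{-2}W_i\le3W_i$ turns.
\item When no alarm of any level is in progress, it holds a single seed, which is healthy up to $500W_i$.
\item It lasts at most $103W_i$ turns, and any copy of $\EE$ which it runs has age at most $100W_i$.
\item When it ends, it holds an $i$-sound seed within $i^{-2}W_i$ of $y$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $i$. For $i=m$, safety means that no vertex of $\BB(x,1000W_m)$ is deleted, and all claims are clear. Let $i>m$. Before the alarm, every vertex $z$ of the route satisfies
\begin{equation}\label{eq:route}
N(z,r)\le8\delta_ir+a_i\qquad\text{for } W_{i-1}\le r\le5W_i .
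\end{equation}
Each sub-move starts within $(i-1)^{-2}W_{i-1}$ of the route. As $8009\,\delta_iW_{i-1}\le\kappa_{i-1}$, it is safe until the alarm.

(a) A sub-move which raises no alarm of its own lasts at most $(1+e_i)W_{i-1}$ turns. At most $a_i/a_{i-1}$ sub-moves raise their alarm, and none does if $i=m+1$. Together these last at most $103W_{i-1}a_i/a_{i-1}\le26i^{-4}W_i$ turns. The total is at most
\[
(1+e_i)\big(|x-y|+23i^{-3}W_i+W_{i-1}\big)+26i^{-4}W_i\le(1+e_i)|x-y|+i^{-2}W_i .
\]

(b) By induction the seed is healthy up to $500W_{i-1}$. It lies within $4W_{i-1}$ of the route, so \eqref{eq:route} gives the required bound for radii in $[W_{i-1},W_i]$. Safety gives it for radii in $[W_i,500W_i]$.

(c) The copy of $\EE$ used by the alarm was started during this move, at a time to which (b) applies. Its origin is within $3W_i$ of $x$, and so within $5W_i$ of $y$. When the alarm is raised, its age is less than $50W_i$. By (E3), the move cannot remain safe until the copy has age $100W_i$ without ending.

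(d) After an alarm this holds by definition. Otherwise the final seed $x'$ is $(i-1)$-sound and within $W_{i-1}$ of $y'$. For $W_{i-1}\le r\le W_i$ we then have $N(x',r)\le(\delta_i/4)\cdot2r+a_i\le\delta_ir$.
\end{proof}

\section{The Exploration}\label{sec:explore}

\subsection{The strategy}
We now define the procedure $\EE'$ of Proposition~\ref{prop:step}, with origin $x$. Put $\beta=\alpha/2$, so that $\gamma\le\beta/25$. Fix a large $i_0$, and for each level $i\ge i_0$ write
\[
w=W_i,\qquad T=T_i=w^{1+\beta},\qquad \omega=\omega_i=w^{\gamma/100},\qquad \ell=T/\omega,\qquad\tau=T/\omega^3 .
\]
Note that $T_{i+1}=T\omega^{o(1)}$. All the asymptotic estimates below hold once $i_0$ is large enough.

The \emph{sites} of level $i$ are the points of $w\Z^2$. The \emph{cell} of a site $v$ is $v+[0,w)^2$, and $v$ is the site of each vertex in its cell. A site $v$ is \emph{clean} while $N(v,2000w)\le a_i$, and \emph{dirty} afterwards.

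The procedure $\EE'$ runs the fire up to a constant age $A\ge2T_{i_0}$, fixed in Section~\ref{sec:verify}. In addition, each level $i\ge i_0$ is \emph{active} at ages in $[T,T\omega]$. While active it obeys the two rules below, and afterwards all its vertices are discarded.

\textbf{Tokens.} A clean site $v$ is \emph{lit} the first time that $\EE'$ holds an $i$-sound seed within $(1+\eps)w$ of $v$. A \emph{token} is then started from this seed. It performs moves of level $i$ with target $v$, one after another, and is discarded when $v$ becomes dirty.

\textbf{Missions.} The first time that a clean lit site has a dirty site within distance $w^{1+\gamma}$, it files a \emph{request}. There are $w^{4\gamma}$ \emph{slots}, and a request waits only while all of them are taken. Having obtained a slot, it waits for the site's token to finish its current move. It then starts a copy of $\EE$ from the resulting seed, and runs it to age $4w^{1+\gamma}$. The copy is then discarded and the slot is freed. If the site becomes dirty before the copy is started, the request is cancelled.

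The moves of a token are safe, and never raise an alarm of level $i$. By Lemma~\ref{lem:move}, each lasts at most $(1+4\eps)w$ turns and ends with an $i$-sound seed within $\eps w$ of the site. This gives the following.

\begin{clm}\label{clm:hop}
Let $v,v'$ be sites with $|v-v'|\le w$, and suppose that $v$ is lit by age $t$. If both are clean until age $t+(1+4\eps)w\le T\omega$, then $v'$ is lit by that age.
\end{clm}

\subsection{Sparsity of the strategy}

\begin{lem}\label{lem:size}
At age $s$, the procedure $\EE'$ holds $O((s+1)^{\alpha'})$ vertices.
\end{lem}
\begin{proof}
Consider an active level. It has $O((T\omega/w)^2)=O(w^\alpha\omega^2)$ tokens. A token with no alarm in progress holds $O(1)$ vertices, and any other token holds $O(w^\alpha)$.

Suppose that a token has an alarm of level $j<i$ in progress. Then more than $a_j$ vertices within $2000w$ of its site were deleted in the last $103W_j$ turns. Each vertex is this close to $O(1)$ sites, so there are $O(W_j/a_j)$ such tokens. Summing over $j$, at most $w^{o(1)}$ tokens have an alarm in progress.

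The missions hold $O(w^{4\gamma+(1+\gamma)\alpha})$ vertices. The total for the level is therefore $O(w^{\alpha+6\gamma})$. At age $s$ there are $O(\sqrt{\log s})$ active levels, and each has $w\le s^{1/(1+\beta)}$. Finally, $\gamma\le\alpha^2/100$ gives $(\alpha+6\gamma)/(1+\alpha/2)<\alpha/(1+\alpha/3)=\alpha'$.
\end{proof}

\subsection{Following a bundle}

From now on we fix a play of the game and analyse it in retrospect.

Fix a level $i$ and a \emph{horizon} $t^*\in[T,T\omega]$. Let $F^*$ be the set of vertices of $\BB(x,2t^*)$ deleted by age $t^*$, and assume that
\begin{equation}\label{eq:horizon}
|F^*|\le T\omega^2 .
\end{equation}
All balls in which we count deleted vertices in this subsection lie in $\BB(x,2t^*)$. Call a vertex $z$ \emph{spotless} if $|F^*\cap\BB(z,W_{i+2})|\le a_i$. Its site is then clean up to the horizon. Put
\[
Z=Z_i=\{z:|F^*\cap\BB(z,2W_{i+2})|>a_i\}.
\]
This set contains every vertex within $2w$ of a non-spotless vertex, and the cell of every dirty site under consideration. By double counting,
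\begin{equation}\label{eq:Z}
|Z|\le|F^*|(4W_{i+2}+1)^2/a_i\le Tw\omega^3 .
\end{equation}

\begin{lem}\label{lem:bundle}
Let $t\ge T$ and $t':=t+(1+4\eps)L+\tau\le t^*$. Consider a bundle of at least $T/\omega^{25}$ walks of length at most $L$, which avoid all vertices deleted by age $t'$. Suppose that each walk has spotless endpoints, and that the site of its first vertex is lit by age $t$. Then for one of the walks, the site of the last vertex is lit by age $t'$.
\end{lem}
\begin{proof}
Cut each walk into pieces, each ending at the first spotless vertex at least $w$ steps after its start, or at the end of the walk. Pieces of at most $w$ steps are \emph{hops}, and the others are \emph{jumps}. All the vertices of a jump lie in $Z$. The \emph{type} of a jump is the pair of sites of its endpoints.

\textbf{Choosing a walk.} We discard walks in three stages.

First discard those which visit $Z$ more than $w\omega^{29}$ times. By \eqref{eq:Z} there are at most $2T/\omega^{26}$ of them. Each remaining walk has at most $\omega^{29}$ jumps, each of length at most $w\omega^{29}$.

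Next discard those with a jump whose first vertex has more than $w^{1+3\gamma}$ points of $F^*$ within distance $9w^{1+\gamma}$. Such a jump lies in the set of vertices having this many points of $F^*$ within distance $10w^{1+\gamma}$. That set has size $O(|F^*|w^{1-\gamma})$, and the jump visits it more than $w$ times. So $O(T/\omega^{98})$ walks are discarded.

The remaining jumps start in at most $|Z|/w^2$ cells, so they have at most $T\omega^{62}/w$ types. Call a type \emph{popular} if at least $w^{1-\gamma}$ of the remaining walks use it. At most $T/\omega^{38}$ walks use a type which is not popular, and we discard them too.

Fewer than $T/\omega^{25}$ walks have been discarded. Fix one which is left.

\textbf{Waiting for slots.} By \eqref{eq:Z} there are at most $T\omega^3/w$ dirty sites, so $O(T\omega^3w^{2\gamma-1})$ requests are filed before the horizon. Each takes a slot for at most $5w^{1+\gamma}$ turns. Hence all slots are taken during only $O(T\omega^3w^{-\gamma})\le\tau/2$ turns.

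\textbf{Following the walk.} Suppose that a piece leads from the cell of $v$ to the cell of $v'$, and that $v$ is lit by age $s$. For a hop, Claim~\ref{clm:hop} shows that $v'$ is lit by age $s+(1+4\eps)w$.

Now consider a jump. If all sites within $w^{1+\gamma}$ of $v$ are clean until age $s+w^{1+\gamma}$, then $v'$ is lit by that age, by repeated use of Claim~\ref{clm:hop}.

Otherwise $v$ has filed its request by that age. We check (E4) for its mission, with $I=i$ and $y=v'$. The origin is $i$-sound and within $\eps w$ of $v$, and the endpoints of the jump are spotless. This gives the health of the origin and the first two inequalities. The third follows from the second stage of discarding. The jumps of this popular type supply the bundle, provided that the mission ends by age $t'$. So the mission holds an $i$-sound seed within $w$ of $v'$, and $v'$ is lit.

In either case a jump costs at most $6w^{1+\gamma}$ turns, plus the time spent waiting for a slot after age $s$. The waiting periods of different jumps are disjoint. The whole walk therefore costs at most
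\[
(1+4\eps)(L+w)+6\omega^{29}w^{1+\gamma}+\tau/2\le(1+4\eps)L+\tau
\]
turns. The same bound shows inductively that every mission used does end by age $t'$.
\end{proof}

\subsection{Following the fire}

\begin{lem}\label{lem:track}
Let $j\ge i_0$ and $2T_j\le U<2T_{j+1}$. Suppose that $x$ is healthy up to $6U$ at age $0$, and let $X$ be a set of at most $\eps U/2$ vertices. Then there is a walk avoiding $X$ from $\BB(x,U/2)$ to a vertex $z$ with $0.6U\le|z-x|\le U$, whose site of level $j$ is lit by age $2U$.
\end{lem}
\begin{proof}
For $i_0\le i\le j$ use the horizon $t_i^*=\min(T_i\omega_i,3U)$. Condition \eqref{eq:horizon} holds because $x$ is healthy. For each such $i$ we define a small set $C_i$, consisting of two parts.

\textbf{The grid cut.} By \eqref{eq:Z}, $|Z_i\cup Z_{i+1}|\le Tw\omega^4$, where $Z_{i+1}$ is omitted if $i=j$. By averaging over translates, there is a grid of rows and columns with spacing $\ell$ which meets this set in at most $2w\omega^5$ vertices. Call it the \emph{$i$-grid}, and put those vertices in $C_i$.

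\textbf{The Menger cuts.} Tile $\BB(x,3T_{i+1})$ by boxes of side $\tau$. A \emph{pattern} consists of three boxes $S_0,S_1,S_2$, two directions $\theta_1,\theta_2$, and a multiple $t$ of $\tau$ in $[T,4T_{i+1}]$. There are $\omega^{21+o(1)}$ patterns.

A walk \emph{fits} the pattern if it goes from $S_0$ to $S_1$ by $\theta_1$-steps, and continues to $S_2$ by $\theta_2$-steps. The lengths of such walks differ by at most $4\tau$. Let $L$ be the largest of them, and put $t'=t+(1+4\eps)L+\tau$. We consider only patterns with $t'\le t_i^*$.

Call a fitting walk \emph{missed} if it avoids all vertices deleted by age $t'$, its endpoints are spotless, the site of its first vertex is lit by age $t$, and the site of its last vertex is not lit by age $t'$.

Take two copies of the set of vertices not deleted by age $t'$. Put the $\theta_1$-steps as arcs in the first copy and the $\theta_2$-steps as arcs in the second. Add an arc from the first copy of each vertex of $S_1$ to its second copy. The missed walks are exactly the projections of the directed paths between two fixed sets in this digraph.

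Disjoint paths project to a bundle, so by Lemma~\ref{lem:bundle} there are fewer than $T/\omega^{25}$ disjoint such paths. By Menger's theorem, some set of fewer than $T/\omega^{25}$ vertices meets all missed walks. Put this set in $C_i$, for every pattern. Altogether, $|C_i|\le T_i/\omega_i$.

\textbf{A surviving path.} Let $E_u$ consist of the vertices of $\BB(x,u)$ deleted by age $(1+6\eps)u$, the sets $C_i$ with $T_i\le u$, and, if $u\ge U/2$, the set $X$. For $b<u\le U$,
\[
|E_u|\le\eps u+\big(q(1+6\eps)u+1\big)+\eps u+\eps u\le(3-8\eps)u .
\]
Let $\pi$ be the walk given by Lemma~\ref{lem:fire}.

The \emph{era} of a time $u\ge T_{i_0}$ is the largest $i\le j$ with $T_i\le u$. Any $3\ell$ consecutive steps starting in era $i$ contain at most one change of label. Consequently any $2\ell$ consecutive steps among them meet the $i$-grid.

Choose $u_0\in[T_{i_0},T_{i_0}+2\ell]$ with $\pi(u_0)$ on the $i_0$-grid. Given $u_k\le U-3\ell$ of era $i$, choose $u_{k+1}\in[u_k+\ell,u_k+3\ell]$ with $\pi(u_{k+1})$ on the $i$-grid. Since $\pi(u_{k+1})\notin C_i$, this vertex is spotless at level $i$, and also at level $i+1$ if $i<j$. We show by induction that
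\begin{equation}\label{eq:track}
\text{the site of $\pi(u_k)$, at the level of the era of $u_k$, is lit by age $(1+5\eps)u_k$.}
\end{equation}

\textbf{The basis.} Let $i=i_0$. The fire holds $\pi(u)$ by age $u$, for all $u\le A$. Let $F$ consist of the at most $a_i$ points of $F^*$ within $W_{i+2}$ of $\pi(u_0)$, and let $O=O(F,\delta_i,1)$. Here $S\le3W_{i-1}$.

The next $w$ steps of $\pi$ have diameter at least $w/2$, so they meet $O$. From there the fire follows a walk in $O$ to a vertex within $S$ of the site of $\pi(u_0)$. It then fills a seed at that vertex, which is $i$-sound by Lemma~\ref{lem:detour}(a). So the site is lit by age $u_0+5w$.

\textbf{The step.} Let $u_k$ be of era $i$. The part of $\pi$ from $u_k$ to $u_{k+1}$ fits a pattern in which $t$ is $(1+5\eps)u_k$ rounded up to a multiple of $\tau$. For this pattern,
\[
t'\le(1+5\eps)u_k+(1+4\eps)(u_{k+1}-u_k)+7\tau\le(1+5\eps)u_{k+1}-\tau\le(1+6\eps)u_k\le t_i^* .
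\]
So this part avoids all vertices deleted by age $t'$. It also avoids $C_i$, and is therefore not missed. Hence the level-$i$ site of $\pi(u_{k+1})$ is lit by age $t'$.

If $u_{k+1}$ is of era $i+1$, consider the token of that site. It finishes a move during the last $3w$ turns before age $(1+5\eps)u_{k+1}$, when level $i+1$ is active. The resulting seed is $(i+1)$-sound, because $\pi(u_{k+1})$ is spotless and $a_i\le\delta_{i+1}W_i$. It is within $(1+\eps)W_{i+1}$ of the level-$(i+1)$ site of $\pi(u_{k+1})$, so that site is lit too. This proves \eqref{eq:track}.

The last $u_k$ is of era $j$ and exceeds $U-3\ell$. The part of $\pi$ from time $U/2$ to this time is the required walk.
\end{proof}

\section{Recovery and Crossing -- proofs of Propositions~\ref{prop:base} and~\ref{prop:step}}\label{sec:verify}

Property (E1) is clear for the fire, and is Lemma~\ref{lem:size} for $\EE'$. We verify the other properties for both procedures together. Let $W=W_I$.

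For the fire, let $\gamma'=1/100$, and say that a vertex is \emph{reached} when it is held.

For $\EE'$, let $\gamma'=\gamma/1000$, and assume that $I$ exceeds a large constant $I_0$. Define $i$ by $2T_i\le W<2T_{i+1}$, and say that a vertex is \emph{reached} when its site of level $i$ is lit. We have $W=T\omega^{o(1)}$ and $W^{\gamma'}\le\omega^{1/4}$, so level $i$ is active at all ages in $[W,4W^{1+\gamma'}]$. The constant $I_0$ does not depend on $A$, and we set $A=100W_{I_0}$. Then (E3) for $\EE'$ with $I\le I_0$ follows from (E3) for the fire.

Lemma~\ref{lem:track} also holds for the fire, for every $U\ge W_m$, with the conclusion that $z$ is reached by age $2U$. To see this, apply Lemma~\ref{lem:fire} to the same sets $E_u$ with the $C_i$ omitted. Taking $X=\emptyset$ and letting $U\to\infty$ proves (E2) for both procedures.

\subsection{Flooding a box}
Let $t^*$ be $100W$ or $4W^{1+\gamma'}$. Let $o$ be a vertex such that the set $F$ of vertices of $\BB(o,500W)$ deleted by age $t^*$ has at most $\kappa_I$ elements. Call the vertices of $O(F,\delta_I/4,1)\cap\BB(o,7W)$ \emph{clear for $o$}. In this application of Lemma~\ref{lem:detour} we have $S\le20I^{-3}W$.

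Clear vertices are $I$-sound up to age $t^*$. In the case of $\EE'$ they also satisfy
\begin{equation}\label{eq:clear}
N(z,W_{i+2})\le\delta_IW_{i+2}\le a_i .
\end{equation}
Indeed, $I\ge(1+\beta/3)i$ gives $\delta_I/\delta_i\le i^{-\beta i}$, whereas $a_i/(\delta_iW_{i+2})=2^{-6i-4}$. So clear vertices are spotless, and their sites are clean.

\begin{clm}\label{clm:flood}
Suppose that a clear vertex of $\BB(o,3W)$ is reached by age $t$, where $W\le t\le t^*-13W$. Then all clear vertices of $\BB(o,6W)$ are reached by age $t+12W$. Moreover, for every $y\in\BB(o,5W)$, each interval of $W$ turns in $[t+12W,t^*]$ contains an age at which an $I$-sound seed within $I^{-2}W$ of $y$ is held.
\end{clm}
\begin{proof}
By Lemma~\ref{lem:detour}(c), the first vertex is joined to each of the others by a clear walk of length at most $10W$. The fire follows this walk directly. For $\EE'$, apply Claim~\ref{clm:hop} to the sites of every $w$-th vertex of the walk.

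Choose a clear $y'$ within $S$ of $y$. The fire fills a seed at $y'$ and keeps it. In $\EE'$, the token at the site of $y'$ holds an $i$-sound seed $z$ within $2w$ of $y'$ at least once in every $3w$ turns. For $w\le r\le W$ we have $N(z,r)\le N(y',3r)\le\delta_Ir$, so this seed is $I$-sound.
\end{proof}

\subsection{Recovery}
Take $o=x$. Let $X$ be the union of the rings of the rectangles which make up the complement of $O(F,\delta_I/4,1)$. Then $|X|\le8S\le\eps W/2$.

Apply Lemma~\ref{lem:track} with $U=W$. The resulting walk avoids the rings and has diameter at least $W/10>S$. So it lies outside all the rectangles. Its endpoint is therefore a clear vertex of $\BB(x,W)$ which is reached by age $2W$. Claim~\ref{clm:flood} with $t^*=100W$ now gives (E3).

The same argument applies with $t^*=4W^{1+\gamma'}$ under the hypotheses of (E4). It shows that all clear vertices of $\BB(x,6W)$ are reached by age $14W$.

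\subsection{Crossing}
Assume the hypotheses of (E4) with exponent $\gamma'$, and put $t^*=4W^{1+\gamma'}$. If $|x-y|\le5W$, the conclusion follows from (E3).

Otherwise $\BB(x,3W)$ and $\BB(y,2W)$ are disjoint. Each walk of the bundle has an initial part of diameter at least $W$ in the first ball, and a final part of diameter at least $W$ in the second. By Lemma~\ref{lem:detour}(c) we may shorten it so that it starts at a vertex clear for $x$ and ends at a vertex clear for $y$. All the starting vertices are reached by age $14W$.

We claim that one of the final vertices is reached by age $2W^{1+\gamma'}$. The fire simply follows one of the walks. For $\EE'$, apply Lemma~\ref{lem:bundle} with $t=14W$ and $L=W^{1+\gamma'}$. Its hypotheses hold by \eqref{eq:clear} and the inequalities
\[
t^*\le T\omega,\qquad|F^*|\le W^{1+3\gamma'}\le T\omega^2,\qquad W^{1-\gamma'}\ge T/\omega^{25}.
\]
Claim~\ref{clm:flood} with $o=y$ now gives an $I$-sound seed within $W$ of $y$ by age $t^*$. This proves (E4), and with it both propositions.\qed

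\appendix
\section{Table of Notations}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Notation}&\textbf{Description}&\textbf{Loc.}\\\hline
$N(z,r)$&Number of deleted vertices in $\BB(z,r)$&\S1\\
$\eps$, $b$, $m$&Slack $(3-q)/30$, radius of a seed, lowest level&\S\ref{sec:engines}\\
$W_i$, $\delta_i$&Length scale and soundness constant of level $i$&\S\ref{sec:engines}\\
$\kappa_i$, $a_i$&Safety threshold and alarm threshold of level $i$&\S\ref{sec:engines}\\
$O(F,\delta,r_0)$&Vertices outside the dense clusters of $F$&Lemma~\ref{lem:detour}\\
$\EE$, $\EE'$&The given engine and the improved one&\S\ref{sec:moves}, \S\ref{sec:explore}\\
$w$, $[T,T\omega]$&Spacing of the sites, and active ages, of a level&\S\ref{sec:explore}\\
$\ell$, $\tau$&Spacing of the $i$-grid, and resolution of patterns&\S\ref{sec:explore}\\
$t^*$, $F^*$&Horizon, and the nearby vertices deleted by then&\S\ref{sec:explore}\\
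\hline
\end{tabular}
\end{center}

\end{document}
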